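\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Pseudohermitian Approximation via Peak Functions]
{Pseudohermitian Approximation in Spheres\\ via Peak Functions}
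\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \((X,T^{1,0}X,\alpha)\) be a compact CR embeddable pseudohermitian
manifold of dimension \(2n+1\). Herrmann--Hsiao--Lamel proved, with
precise rates, that \((T^{1,0}X,\alpha)\) is a \(\cC^\infty\)-limit of
structures induced on real analytic submanifolds of weighted spheres.
Their proof rests on the semi-classical functional calculus for
Toeplitz operators. We give a short proof of the full statement that
needs no microlocal analysis. The components of our embeddings are peak
functions centered on a lattice in \(X\), and their norm is computed by
Poisson summation. As a by-product, all weights can be taken equal, and
the target dimension drops from \(O(k^{n+1})\) to \(O(k^\mu)\) for any
\(\mu>n+\frac12\).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of the Results}

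\subsection{Introduction}
Let \((X,T^{1,0}X)\) be a compact connected strictly pseudoconvex CR
manifold of hypersurface type and of dimension \(2n+1\), \(n\geq1\).
Suppose that \(X\) has a CR embedding into some \(\C^N\). It is then
natural to look for one with image in the unit sphere \(\Sph^{2N-1}\).
By results of Forstneri\v{c}~\cite{Fo86} and Faran~\cite{Fa88}, none
need exist, even for real analytic \(X\). There are positive results if
one asks for less. Lempert~\cite{Le90} embedded compact real analytic
strictly pseudoconvex hypersurfaces of Euclidean space into a sphere of
infinite dimension. Forstneri\v{c}~\cite{Fo86} and L{\o}w~\cite{Lo85}
embedded strictly pseudoconvex domains properly into balls, without
smoothness at the boundary.

Another possibility is to perturb the structure. Loi--Placini~\cite{LP}
did this for Sasakian manifolds. Herrmann--Hsiao--Lamel~\cite{HHL}
treated the general case, in which they approximate the CR structure
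together with a prescribed contact form. Their argument is the only one
we know of. It uses the expansion of Hsiao--Marinescu~\cite{HM} for
functions of a Toeplitz operator on a strictly pseudoconvex domain. That
expansion builds on work of Herrmann--Hsiao--Marinescu--Shen~\cite{HHMS}
and on the description of the Szeg\H{o} and Bergman kernels by Boutet de
Monvel--Sj\"ostrand~\cite{BS}.

The purpose of this paper is to prove the main theorem of~\cite{HHL}
without these tools. From several complex variables we use only that
\(X\) bounds a domain to which CR functions extend, and that \(\dbar\)
has closed range on strictly pseudoconvex domains. These classical facts
also underlie the original proof. The rest is Taylor's formula, Poisson
summation and the implicit function theorem.

\subsection{Approximation of Pseudohermitian Structures}
We keep the notation of~\cite{HHL}. A triple \((X,T^{1,0}X,\alpha)\) is
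\emph{pseudohermitian} if \(\alpha\) is a real one form with kernel
\(\re T^{1,0}X\) whose Levi form \(\frac1{2i}d\alpha(Z,\ol Z)\) is
positive definite on \(T^{1,0}X\). Its Reeb vector field \(\cT\) is given
by \(\alpha(\cT)=1\) and \(\cT\lrcorner\,d\alpha=0\). We identify real
tangent vectors of \(\C^N\) with elements of \(\C^N\), and for
\(\beta\in\R_+^N\) we put
\[
\alpha_\beta=\frac{\im\sum_j\ol z_j\,dz_j}{\sum_j\beta_j|z_j|^2},
\qquad \cT_\beta(z)=(i\beta_1z_1,\ldots,i\beta_Nz_N).
\]
A \emph{pseudohermitian submanifold} of \(\Sph^{2N-1}\) is a CR
submanifold equipped with the restriction of some \(\alpha_\beta\).

Suppose that \(Y=X\times(-c,c)\) carries a complex structure. For smooth
\(\varphi\colon X\to(-c,c)\) we write \(\kappa_\varphi(x)=(x,\varphi(x))\).
The graph \(X_\varphi=\kappa_\varphi(X)\) has the CR structure
\(T^{1,0}X_\varphi=\C TX_\varphi\cap T^{1,0}Y\).

One notion will take care of all rates of convergence.

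\begin{definition}
Let \(\{A_k\}_{k\geq k_0}\), with \(k\) real, be a family of functions,
maps, forms, vector fields or subbundles on a compact manifold \(W\),
possibly with boundary. We call it \emph{regular with limit
\(A_\infty\)} if \((w,\eps)\mapsto A_{1/\eps}(w)\) extends smoothly to
\(W\times[0,1/k_0]\), with value \(A_\infty(w)\) at \(\eps=0\). Here
subbundles are regarded as sections of a Grassmann bundle.
\end{definition}

A regular family depends smoothly on \(k\), and it satisfies
\(A_k=A_\infty+O(k^{-1})\) in every \(\cC^\ell\)-norm.

\begin{theorem}\label{thm:main}
Let \((X,T^{1,0}X,\alpha)\) be a compact connected CR embeddable
pseudohermitian manifold of dimension \(2n+1\), \(n\geq 1\), with Reeb
vector field \(\cT\). Fix \(\lambda>0\) and \(\mu>n+\frac12\). Then there
are \(c>0\), \(k_0\geq1\) and a complex structure on \(Y=X\times(-c,c)\)
for which \(\kappa_0\colon X\to X_0\) is a CR diffeomorphism, and for
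every real \(k\geq k_0\) there are
\begin{itemize}
\item[-] a positive integer \(N_k=O(k^\mu)\),
\item[-] a smooth embedding \(F_k\colon X\times[0,c)\to\C^{N_k}\),
  holomorphic on \(X\times(0,c)\),
\item[-] a smooth function \(\varphi_k\colon X\to(0,c)\),
\end{itemize}
with the following properties. Put
\(\beta(k)=(\lambda k,\ldots,\lambda k)\in\R_+^{N_k}\), let \(\gamma_k\)
be the restriction of \(F_k^*\alpha_{\beta(k)}\) to \(X_{\varphi_k}\),
and set
\[
\cV^k=(\kappa_{\varphi_k})_*^{-1}T^{1,0}X_{\varphi_k},\qquad
\alpha^k=\kappa_{\varphi_k}^*\gamma_k,\qquad
G_k=F_k\circ\kappa_{\varphi_k}.
\]
\begin{itemize}
\item[(i)] The family \(k^2\varphi_k\) is regular, and
  \(\partial\varphi_k/\partial k\leq-k^{-3}\).
\item[(ii)] \((X_{\varphi_k},T^{1,0}X_{\varphi_k},\gamma_k)\) is a real
  analytic pseudohermitian manifold, and \(F_k\) maps it into
  \(\Sph^{2N_k-1}\).
\item[(iii)] \(G_k\) is a CR embedding of \((X,\cV^k)\) with
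  \(G_k^*\alpha_{\beta(k)}=\alpha^k\). Its image is a real analytic
  pseudohermitian submanifold of \(\Sph^{2N_k-1}\).
\item[(iv)] The families \(\cV^k\), \(\alpha^k\) and the Reeb vector
  fields \(\cT^k\) of \(\alpha^k\) are regular, with limits
  \(T^{1,0}X\), \(\alpha\) and \(\cT\).
\item[(v)] The following two families are regular with limit \(1\):
\[
\frac{|(G_k)_*\cT^k|}{|\cT_{\beta(k)}\circ G_k|},\qquad
\frac{\langle(G_k)_*\cT^k,\cT_{\beta(k)}\circ G_k\rangle}
{|(G_k)_*\cT^k|\,|\cT_{\beta(k)}\circ G_k|}.
\]
\end{itemize}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[(1)] Given \(0<\delta_1<\delta_2\), take \(\lambda=\delta_1\) and
  \(\mu=n+1\). Then Theorem~\ref{thm:main} contains every assertion of
  \cite[Theorem~1.7]{HHL}. Indeed, the weights lie in
  \([\delta_1k,\delta_2k]\). Part (i) shows that \(\varphi_k\) is smooth
  in \((x,k)\), that it is \(O(k^{-2})\) in every \(\cC^\ell\)-norm, and
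  that \(\partial\varphi_k/\partial k\leq-k^{-4}\). Parts (ii) and (iii)
  give the real analyticity and items (i)--(iii) of that theorem.
  Part~(v) gives its item (iv), and part (iv) gives its items
  (v)--(vii).
\item[(2)] In \cite[Section~5.3]{HHL}, convergence and smoothness of
  \(\cV^k\) are expressed through surjective bundle maps \(S^k\) with
  kernel \(\cV^k\) and a fixed target. For large \(k\) one can take
  \(S^k=\Pi_\infty\Pi_k\colon\C TX\to(T^{1,0}X)^\perp\), where \(\Pi_k\)
  is the orthogonal projection onto \((\cV^k)^\perp\) for a fixed
  Hermitian metric.
\item[(3)] Since the weights are equal, \((\lambda k)^{-1/2}G_k\) maps
  \(X\) into a round sphere and pulls the standard contact form
  \(\im\sum\ol z_jdz_j\) back to \(\alpha^k\).
\item[(4)] The separate results of~\cite{HHL} on equivariant embeddings
  of Sasakian manifolds are not treated here.
\end{itemize}
\end{remark}

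\subsection{Organization of the Paper}
Section~\ref{sec:idea} outlines the argument and names its sources.
Section~\ref{sec:prelim} states the classical results that we use.
Section~\ref{sec:proof} contains the construction of \(F_k\) and the
proof of Theorem~\ref{thm:main}.

\section{Idea of the Proof}\label{sec:idea}
Write \(X\) as the boundary of a domain, with a strictly
plurisubharmonic defining function \(\rho\) adapted to \(\alpha\). For
equal weights, everything in Theorem~\ref{thm:main} can be read off from
the single function \(k^{-1}\log|F_k|^2\). So it suffices to find a
holomorphic map with \(|F_k|^2\approx e^{k\rho}\) near \(X\), and there
is no reason to build it from eigenfunctions.

Let \(P_y\) be the Levi polynomial of \(\rho\) at \(y\in X\). Then
\(|e^{kP_y}|^2\) equals \(e^{k\rho}\) times an approximate Gaussian of
width \(k^{-1/2}\) centered at \(y\). If \(y\) runs through a lattice in
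\(X\) whose mesh is smaller than this width by a power of \(k\), the sum
of the Gaussians equals their integral up to \(O(k^{-\infty})\). After
rescaling, the integral is smooth in \(\eps=1/k\) up to and including
\(\eps=0\). One application of the implicit function theorem at
\(\eps=0\) then replaces all estimates of derivatives.

The outer frame of the argument is taken from~\cite{HHL}: construct a
map of almost constant norm on \(X\), append \(e^{-k}\) times a fixed
embedding, dilate by a factor \(1+O(k^{-1})\), and intersect with the
sphere. The tools we put into this frame are also known.
L{\o}w~\cite{Lo85} and Forstneri\v{c}~\cite{Fo86} use exponential peak
functions centered on a net of boundary points. Correcting a cut-off
peak function by a \(\dbar\)-estimate is standard, see
H\"ormander~\cite{Ho65} and Tian~\cite{Ti90}. The approximation of a
potential by \(k^{-1}\log\sum|f_j|^2\) is the theme of~\cite{Ti90}, and
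nets of peak sections appear in Donaldson~\cite{Do96}. The evaluation of
lattice sums of Gaussians by Poisson summation is familiar from
approximation theory, see Maz'ya--Schmidt~\cite{MS07}. Our contribution
is to combine these tools in Proposition~\ref{pro:sum} and to deduce the
theorem from the resulting formula~\eqref{eq:potential}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We put \(m=2n+1\) and \(\eps=1/k\). The number \(k_0\) will be increased
finitely many times without further mention. The Hermitian product on
\(\C^N\) is linear in the first argument. For a real function \(u\) on a
complex manifold we have
\(\partial\dbar u(Z,\ol Z)=\sum u_{j\bar l}Z_j\ol{Z_l}\) and
\begin{equation}\label{eq:ddc}
d(\im\partial u)=i\partial\dbar u .
\end{equation}
A family of functions on a compact manifold is \emph{negligible} if it
is smooth in all variables, including \(k\), and all its derivatives are
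uniformly \(O(k^{-\infty})\). Since \(\partial_\eps=-k^2\partial_k\), a
negligible family is regular with limit \(0\).

\subsection{Strictly Pseudoconvex Domains}
The first assertion of the next theorem follows from
Harvey--Lawson~\cite{HL75}, resolution of singularities~\cite{Hi64}, and
the extension of the complex structure across the boundary by
Ohsawa~\cite{Oh84} and Heunemann~\cite{He86}. The second is due to
Kohn--Rossi~\cite{KR65}.

\begin{theorem}\label{thm:filling}
A compact connected CR embeddable strictly pseudoconvex manifold \(X\)
is CR isomorphic to the boundary of a smoothly bounded strictly
pseudoconvex domain \(M\Subset M'\) in a complex manifold \(M'\). Every
smooth CR function on \(X\) has a smooth extension to \(\ol M\) that is
holomorphic on \(M\).
\end{theorem}

We also need that \(\dbar\) has closed range on functions.

\begin{theorem}[Kohn~\cite{Ko63}, see also \cite{Ho65,FK72}]\label{thm:kohn}
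Let \(D\Subset M'\) be a smoothly bounded strictly pseudoconvex domain
in a Hermitian manifold, and let \(B\) be the orthogonal projection of
\(L^2(D)\) onto its holomorphic functions. There is \(C>0\) such that
\(\|u-Bu\|_{L^2(D)}\leq C\|\dbar u\|_{L^2(D)}\) for all
\(u\in\cC^\infty(\ol D)\).
\end{theorem}

Since \(\dbar(u-Bu)=\dbar u\), interior elliptic regularity gives the
following consequence. If \(\ol M\subset D\), then for each \(\ell\)
there are \(\ell'\) and \(C\) with
\begin{equation}\label{eq:kohn}
\|u-Bu\|_{\cC^\ell(\ol M)}\leq C\|\dbar u\|_{\cC^{\ell'}(\ol D)},
\qquad u\in\cC^\infty(\ol D).
\end{equation}

From now on \((X,T^{1,0}X,\alpha)\) is as in Theorem~\ref{thm:main}, and
\(X=bM\) as in Theorem~\ref{thm:filling}.

\begin{lemma}\label{lem:collar}
For some \(c>0\), a neighborhood of \(X\) in \(M'\) can be identified
with \(Y=X\times(-c,c)\), with points \((x,s)\), in such a way that
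\begin{itemize}
\item[(a)] \(x\in X\) corresponds to \((x,0)\), and \(M\cap Y=\{s>0\}\);
\item[(b)] \(\rho:=-s\) is strictly plurisubharmonic on \(Y\), and
  \(\kappa_0^*\im\partial\rho=\alpha\);
\item[(c)] there is a smooth map \(\cG\colon\ol M\to\C^N\), holomorphic
  on \(M\), that embeds \(X\times[0,c)\).
\end{itemize}
\end{lemma}

\begin{proof}
Let \(\rho_0\) be a defining function for \(M\). The restriction of
\(\im\partial\rho_0\) to \(X\) has the same kernel as \(\alpha\), and its
Levi form is positive by~\eqref{eq:ddc}. After multiplying \(\rho_0\) by
a positive function, this restriction therefore equals \(\alpha\). For a
large constant \(A\), the function \(\rho=\rho_0+A\rho_0^2\) is strictly
plurisubharmonic near \(X\), and \(d\rho=d\rho_0\) along \(X\). The flow
of a vector field on which \(d\rho\) equals \(-1\) gives a collar with
(a) and (b).

Let \(\cG\) be the extension of a CR embedding of \(X\). At a point of
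\(X\), the kernel of \(d\cG\) is a complex subspace that meets the real
hyperplane \(TX\) only in \(0\), so it is trivial. As \(\cG\) is also
injective on the compact set \(X\), we get (c) by decreasing \(c\).
\end{proof}

\section{The Construction of the Embeddings}\label{sec:proof}

\subsection{Peak Functions}\label{sec:peak}
Fix \(p\in X\), holomorphic coordinates \(\zeta\) on \(Y\) near
\((p,0)\), and real coordinates on \(X\) centered at \(p\). For
\(y\in X\) near \(p\), put \(w=\zeta(y,0)\) and consider the Levi
polynomial
\[
P_y=\sum_j\rho_{\zeta_j}(w)(\zeta_j-w_j)
+\frac12\sum_{j,l}\rho_{\zeta_j\zeta_l}(w)(\zeta_j-w_j)(\zeta_l-w_l).
\]
Define a smooth function \(q\) by
\begin{equation}\label{eq:defq}
2\re P_y(x,s)=-s-q(x,s,y).
\end{equation}
By Taylor's formula for \(\rho=-s\), we have
\(q=\sum\rho_{\zeta_j\bar\zeta_l}(w)(\zeta_j-w_j)\ol{(\zeta_l-w_l)}
+O(|\zeta-w|^3)\). Hence there are a coordinate ball \(V\subset\R^m\)
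around \(p\), a set \(U=V\times(-c',c')\subset Y\) and \(c_0>0\) such
that
\begin{equation}\label{eq:qlower}
q(x,s,y)\geq c_0(|y-x|^2+s^2),\qquad q(x,0,x)=0
\end{equation}
for \((x,s)\in U\) and \(y\in V\). In particular, \(q\) vanishes to
second order where \((y-x,s)=0\). Taylor's formula with integral
remainder in the variables \((y,s)\) now gives a smooth family of
quadratic forms \(Q_{x,s,y}\) on \(\R^{m+1}\) with
\begin{equation}\label{eq:Q}
q(x,s,y)=Q_{x,s,y}(y-x,s).
\end{equation}
Taking \(s=0\) and letting \(y\to x\) in~\eqref{eq:qlower}, we find
\(Q_{x,0,x}(v,0)\geq c_0|v|^2\) for \(v\in\R^m\).

Let \(\theta\in\cC_c^\infty(V,\R)\) and \(K=\supp\theta\). Choose
\(\chi\in\cC_c^\infty(U,\R)\) equal to \(1\) near \(K\times\{0\}\), and
extend \(\chi e^{kP_y}\) by zero to \(M'\).

\begin{lemma}\label{lem:peak}
There are \(\delta>0\) and functions \(f_{k,y}(z)\), \(k\geq1\),
\(y\in V\), holomorphic for \(z\) in a fixed neighborhood of \(\ol M\)
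and smooth in \((z,k,y)\), such that every derivative of
\(f_{k,y}-\chi e^{kP_y}\) in \((z,k,y)\) is \(O(e^{-\delta k})\),
uniformly for \(z\in\ol M\) and \(y\in K\).
\end{lemma}

\begin{proof}
By~\eqref{eq:qlower} there is \(0<\delta<c\) with \(q\geq5\delta\) on
\(\supp d\chi\times K\). The domain \(D=M\cup\{s>-\delta\}\) is strictly
pseudoconvex and contains \(\ol M\). For \(y\in K\), \eqref{eq:defq}
gives \(\re P_y\leq-2\delta\) on \(\ol D\cap\supp d\chi\). So every
derivative in \((z,k,y)\) of
\(\dbar(\chi e^{kP_y})=e^{kP_y}\dbar\chi\) is \(O(e^{-\delta k})\) on
\(\ol D\). Put \(f_{k,y}=B(\chi e^{kP_y})\). The operator \(B\) is fixed,
and by the Cauchy estimates it maps \(L^2(D)\) continuously into
\(\cC^\infty(D)\). Hence \(f_{k,y}(z)\) is smooth in \((z,k,y)\), and
derivatives in \((k,y)\) commute with \(B\). Now apply~\eqref{eq:kohn}
to the \((k,y)\)-derivatives of \(\chi e^{kP_y}\).
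\end{proof}

\subsection{Lattice Sums of Peak Functions}
Put \(\nu=\mu/m\), so that \(\nu>\frac12\). We use the mesh
\(h=k^{-\nu}\) and the amplitude
\[
a(y)=\theta(y)\Big(\int_{\R^m}e^{-Q_{y,0,y}(v,0)}\,dv\Big)^{-1/2},
\qquad a\in\cC_c^\infty(V,\R).
\]
Define a holomorphic map near \(\ol M\) by
\[
\Phi_k^\theta=\Big((h\sqrt k)^{m/2}\,a(y)\,f_{k,y}\Big)_{y\in h\Z^m\cap K}.
\]
It has \(O(h^{-m})=O(k^\mu)\) components.

\begin{proposition}\label{pro:sum}
The family of functions \(e^t|\Phi_k^\theta(x,t/k)|^2\) of
\((x,t)\in X\times[0,1]\) is regular with limit \(\theta(x)^2\).
\end{proposition}

\begin{proof}
\underline{Step 1: Removing the correction.}
Write \(y=hj\) with \(j\in\Z^m\). Since \(a\) has compact support in
\(V\), the function \(|\Phi_k^\theta|^2\) is a sum over \(j\), locally
finite in \(k\), of terms that are smooth in \(k\). For \(s\geq0\) we
have \(\re P_y\leq0\), so each derivative of \(\chi e^{kP_y}\) grows at
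most like a power of \(k\). By Lemma~\ref{lem:peak} and~\eqref{eq:defq},
all derivatives of \(|f_{k,y}|^2-\chi^2e^{-ks-kq}\) are
\(O(k^{-\infty})\) for \(z\in\ol M\), \(y\in K\). Substituting \(s=t/k\)
and \(y=k^{-\nu}j\), multiplying by \(e^t(h\sqrt k)^ma(y)^2\), and
summing over the \(O(k^\mu)\) indices with \(y\in K\) costs only a power
of \(k\) in each derivative. Thus our family differs by a negligible one
from
\[
S_k(x,t)=(h\sqrt k)^m\sum_{j\in\Z^m}a(hj)^2\,\chi(x,t/k)^2\,
e^{-kq(x,t/k,hj)}.
\]
Both \(S_k\) and \(\theta\) vanish for \(x\) outside a fixed compact
subset of \(V\), so we may work with \(x\in V\).

\underline{Step 2: Replacing the sum by an integral.}
Put \(\tau=k^{-1/2}\), \(s=\tau^2t\) and \(y=x+\tau v\).
By~\eqref{eq:Q} we have \(kq(x,s,y)=Q_{x,s,y}(v,\tau t)\). For small
\(\tau\) of either sign, including \(\tau=0\), define
\[
g(x,t,\tau,v)=a(x+\tau v)^2\,\chi(x,\tau^2t)^2\,
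\exp\big(-Q_{x,\tau^2t,x+\tau v}(v,\tau t)\big),
\]
and extend it by zero to all \(v\in\R^m\). This function is smooth. On
its support, \((x,\tau^2t,x+\tau v)\) stays in the compact set
\(\supp\chi\times K\), and the exponent is at most \(-c_0|v|^2\)
by~\eqref{eq:qlower}. Every derivative of \(g\) is therefore bounded by
\(C(1+|v|)^Ce^{-c_0|v|^2}\) for some \(C\). Consequently the Fourier
transform
\[
\hat g(x,t,\tau,\xi)=\int_{\R^m}g(x,t,\tau,v)\,e^{-2\pi i\,\xi\cdot v}\,dv
\]
is smooth, and all its derivatives decay faster than any power of
\(|\xi|\), uniformly in \((x,t,\tau)\). Poisson summation gives
\[
S_k(x,t)=\Big(\frac h\tau\Big)^m\sum_{j\in\Z^m}
g\Big(x,t,\tau,\frac{hj-x}{\tau}\Big)
=\sum_{j\in\Z^m}e^{-2\pi ik^\nu j\cdot x}\,
\hat g\big(x,t,\tau,k^{\nu-1/2}j\big).
\]
For \(j\neq0\), a derivative of order \(r\) in \((x,t,k)\) of the
\(j\)-th term on the right is bounded by
\(C_{r,L}(k^\nu|j|)^r(k^{\nu-1/2}|j|)^{-L}\) for every \(L\). Since
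\(\nu>\frac12\), the sum of these terms is negligible.

\underline{Step 3: The integral.}
The remaining term \(\int g(x,t,\tau,v)\,dv\) is smooth in
\((x,t,\tau)\). It is even in \(\tau\), because \(g\) is invariant under
\((\tau,v)\mapsto(-\tau,-v)\). Hence it is a smooth function of \((x,t)\)
and \(\eps=\tau^2\geq0\). Indeed, \(\partial_\eps=(2\tau)^{-1}\partial_\tau\)
maps smooth even functions to smooth even functions (cf.\
Whitney~\cite{Wh43}). Its value at \(\tau=0\) is
\[
a(x)^2\chi(x,0)^2\int_{\R^m}e^{-Q_{x,0,x}(v,0)}\,dv=\theta(x)^2.\qedhere
\]
\end{proof}

Cover \(X\) by finitely many balls \(V_1,\ldots,V_J\) as in
Section~\ref{sec:peak}, and choose \(\theta_i\in\cC_c^\infty(V_i,\R)\)
with \(\sum\theta_i^2=1\). With \(\cG\) from Lemma~\ref{lem:collar} and a
constant \(A\), define
\[
F_k=e^{A/(2k)}\big(e^{-k}\cG,\ \Phi_k^{\theta_1},\ldots,
\Phi_k^{\theta_J}\big)\colon\ol M\to\C^{N_k}.
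\]
Then \(N_k=O(k^\mu)\), and \(F_k\) is smooth on \(\ol M\) and
holomorphic on \(M\). It embeds \(X\times[0,c)\) because \(\cG\) does.

The family \(e^{t-2k}|\cG(x,t/k)|^2\) is negligible. By
Proposition~\ref{pro:sum}, the family \(e^t|F_k(x,t/k)|^2\) is therefore
regular with limit \(1\). Its logarithm thus has the form
\(\eps\,b(x,t,\eps)\), with \(b\) smooth on
\(X\times[0,1]\times[0,1/k_0]\). Increasing \(A\) adds the same constant
to \(b\), so we can fix \(A\) such that \(b\geq1\). We have shown that
\begin{equation}\label{eq:potential}
u_k(x,s):=\frac1k\log|F_k(x,s)|^2=-s+\eps^2\,b(x,s/\eps,\eps),
\qquad 0\leq s\leq\eps .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
We may assume \(\lambda=1\). The general case follows by applying this
one to \(\lambda\alpha\), because
\(\alpha_{\lambda\beta}=\lambda^{-1}\alpha_\beta\) and
\(\cT_{\lambda\beta}=\lambda\cT_\beta\). Take \(Y\) from
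Lemma~\ref{lem:collar} and \(F_k\) as above.

\medskip\noindent\underline{Claim (i):}
For \(s=\eps^2\sigma\), the equation \(u_k=0\) reads
\[
\sigma-b(x,\eps\sigma,\eps)=0 .
\]
Extend \(b\) smoothly to a neighborhood of its domain. At \(\eps=0\) the
equation has the unique solution \(\sigma=b(x,0,0)\geq1\), and the
\(\sigma\)-derivative of its left side is \(1\). The implicit function
theorem and the compactness of \(X\) give a smooth solution
\(\sigma(x,\eps)\) on \(X\times[0,1/k_0]\). For large \(k_0\) it satisfies
\(\sigma>0\), \(\eps\sigma<1\) and
\(2\sigma+\eps\partial_\eps\sigma\geq1\). Put
\(\varphi_k=\eps^2\sigma(\cdot,\eps)\). Then \(0<\varphi_k<\eps<c\), the
family \(k^2\varphi_k\) is regular, and
\[
\frac{\partial\varphi_k}{\partial k}
=-\eps^3(2\sigma+\eps\,\partial_\eps\sigma)\leq-k^{-3}.
\]

\medskip\noindent\underline{Claims (ii) and (iii):}
On \(\{0<s<\eps\}\) the function \(u_k\) is real analytic for the complex
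structure of \(Y\), and \(\partial_su_k=-1+\eps\,\partial_tb<0\) for large
\(k\). Its zero set \(X_{\varphi_k}\) is therefore a real analytic
hypersurface, and \(|F_k|=1\) on it. As all weights equal \(k\),
\[
F_k^*\alpha_{\beta(k)}=\frac1k\,\im\frac{\partial|F_k|^2}{|F_k|^2}
=\im\partial u_k .
\]
So \(\gamma_k\) is real analytic, with kernel \(\re T^{1,0}X_{\varphi_k}\).
Differentiating \(|F_k|^2=e^{ku_k}\), we obtain for \(Z\in T^{1,0}Y\) at
points of \(X_{\varphi_k}\)
\begin{equation}\label{eq:dF}
\langle dF_k(Z),F_k\rangle=k\,\partial u_k(Z),\qquad
|dF_k(Z)|^2=k^2|\partial u_k(Z)|^2+k\,\partial\dbar u_k(Z,\ol Z).
\end{equation}
If \(0\neq Z\in T^{1,0}X_{\varphi_k}\), then \(\partial u_k(Z)=0\). By
\eqref{eq:ddc} and \eqref{eq:dF}, the Levi form of \(\gamma_k\) at \(Z\)
is \(|dF_k(Z)|^2/(2k)>0\). This proves (ii). Near \(X_{\varphi_k}\) the
map \(F_k\) is a holomorphic embedding, so it carries \(X_{\varphi_k}\) CR
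isomorphically onto a real analytic CR submanifold of the sphere. Now
(iii) follows from the definitions of \(\cV^k\) and \(\alpha^k\).

\medskip\noindent\underline{Claim (iv):}
The maps \(\kappa_{\varphi_k}\) form a regular family with limit
\(\kappa_0\). By~\eqref{eq:potential}, a derivative of \(u_k-\rho\) of
order \(r\leq2\) in local coordinates \((x,s)\) equals \(\eps^{2-r}\)
times a smooth function of \((x,s/\eps,\eps)\). On \(X_{\varphi_k}\) we
have \(s/\eps=\eps\sigma(x,\eps)\). Hence
\begin{itemize}
\item[\((*)\)] the first and second derivatives of \(u_k\), evaluated at
  \(\kappa_{\varphi_k}(x)\), are regular, and the limits of the first
  derivatives are the first derivatives of \(\rho\) at \((x,0)\).
\end{itemize}
The complex structure of \(Y\) is smooth and independent of \(k\). So
\(\alpha^k=\kappa_{\varphi_k}^*\im\partial u_k\) is regular with limit
\(\kappa_0^*\im\partial\rho=\alpha\). The Reeb field is determined by
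\[
\cT^k\lrcorner\,\big(\alpha^k\wedge(d\alpha^k)^n\big)=(d\alpha^k)^n .
\]
The top degree form in this equation is regular and has no zeros, also
at \(\eps=0\). Thus \(\cT^k\) is regular with limit \(\cT\). Finally,
\(\cV^k\) is the kernel of \(\pi^{0,1}\circ d\kappa_{\varphi_k}\) on
\(\C TX\), where \(\pi^{0,1}\) is the projection onto \(T^{0,1}Y\). This
bundle map is smooth in \((x,\eps)\). Its kernel has dimension \(n\) for
all \(\eps\geq0\), since every graph is a real hypersurface. Hence
\(\cV^k\) is regular with limit \(T^{1,0}X\).

\medskip\noindent\underline{Claim (v):}
Let \(Z_k\) be the \((1,0)\)-part of the real vector
\(\xi_k=d\kappa_{\varphi_k}(\cT^k)\). Then \((G_k)_*\cT^k=dF_k(Z_k)\).
Since \(\xi_k\) is tangent to \(\{u_k=0\}\),
\[
\partial u_k(Z_k)=\tfrac12\,du_k(\xi_k)+i\,\alpha^k(\cT^k)=i .
\]
The family \(L_k=\partial\dbar u_k(Z_k,\ol{Z_k})\) is regular by \((*)\)
and (iv). Using \(\cT_{\beta(k)}\circ G_k=ikG_k\) and~\eqref{eq:dF}, we
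get
\[
|\cT_{\beta(k)}\circ G_k|=k,\qquad
\langle(G_k)_*\cT^k,\cT_{\beta(k)}\circ G_k\rangle=k^2,\qquad
|(G_k)_*\cT^k|^2=k^2(1+\eps L_k).
\]
The two quotients in (v) are therefore \((1+\eps L_k)^{1/2}\) and
\((1+\eps L_k)^{-1/2}\). Both are regular with limit \(1\). \qed

\end{document}
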